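\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hX}{\hat{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
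\numberwithin{equation}{section}

\begin{document}
\title[Cyclic covers of the sphere: zero sums and arithmeticity]{Monodromy of cyclic covers of the sphere: zero sums and arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_d$ be the representation of the pure braid group on the primitive part of the cohomology of the curves $y^d=\prod_i(x-b_i)^{k_i}$. Menet and Nguyen proved that its image is an arithmetic lattice if a proper subfamily of the exponents sums to zero modulo $d$ and certain coprimality and rank conditions hold. We show that the zero-sum condition alone suffices when there are at least seven branch points, and this number is optimal. With five or six branch points it suffices outside three explicit families, each of which starts with a non-arithmetic lattice of Deligne and Mostow. In particular, the image is arithmetic for all exponents once the number of branch points exceeds $d$.
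\end{abstract}

\maketitle

\section{Introduction}
\subsection{Cyclic covers and their monodromy}
Let $d\geq3$, and let $\kappa=(k_1,\dots,k_n)$ be a sequence of non-zero residues modulo $d$ with $\gcd(k_1,\dots,k_n,d)=1$. For distinct $b_1,\dots,b_n\in\C$, let $\hX$ be the compact Riemann surface of
$$y^d=\prod_{i=1}^n(x-b_i)^{k_i},$$
and let $T$ be the automorphism multiplying $y$ by $e^{2\pi\ii/d}$. Moving the points $b_i$ gives an action of the pure braid group $\PB_n$ on $H^1(\hX,\Z)$. As in \cite{MN}, we write $\rho_d$ for its restriction to the kernel of $\phi_d(T^*)$, where $\phi_d$ is the cyclotomic polynomial. The symplectic automorphisms of this kernel that commute with $T^*$ form an algebraic group over $\Q$, with real points
\begin{equation}\label{eq:product}
\Sp(\hX,\R)^T_d\simeq\prod_q\U(r_q,s_q).
\end{equation}
Here $q$ runs over the primitive $d$-th roots of unity in the upper half-plane. We call $\rho_d(\PB_n)$ {\em arithmetic} if it has finite index in the lattice $\Sp(\hX,\Z)^T_d$. Our subject is the following question of McMullen \cite{McM}.
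\begin{center}
(Q1)\qquad For which $(d,\kappa)$ is $\rho_d(\PB_n)$ arithmetic?
\end{center}

If $\hX$ is branched over $\infty$, one can move this point into $\C$ and append its exponent to $\kappa$. This changes the image only by finite index \cite[\S8.1]{MN}. We therefore assume throughout that $k_1+\dots+k_n\equiv0 \pmod d$, so that {\em $n$ is the total number of branch points}.

\subsection{Statement of the results}
We work under the condition
\begin{equation}\tag{Z}\label{Z}
\sum_{i\in I}k_i\equiv0\pmod d\quad\text{for some non-empty proper subset } I\subset\{1,\dots,n\}.
\end{equation}
It says that some Dehn twist acts as a non-trivial unipotent transformation.

\begin{Definition}\label{def:exc}
The pair $(d,\kappa)$ is {\em exceptional} if $d\geq12$ and, after permuting $\kappa$ and multiplying it by a unit modulo $d$, one of the following holds:
\begin{itemize}
\item[(a)] $d\equiv\pm6\pmod{18}$ and $\kappa=(1,-1,\frac d3,\frac d3,\frac d3)$;
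\item[(b)] $d\equiv4\pmod 8$ and $\kappa=(1,-1,\frac d4,\frac d4,\frac d2)$;
\item[(c)] $d\equiv4\pmod 8$ and $\kappa=(1,-1,\frac d4,\frac d4,\frac d4,\frac d4)$.
\end{itemize}
\end{Definition}

\begin{MainTheorem}\label{th:main}
Assume that $n\geq5$, that \eqref{Z} holds, and that $(d,\kappa)$ is not exceptional. Then $\rho_d(\PB_n)$ is arithmetic. In particular, \eqref{Z} implies arithmeticity whenever $n\geq7$, and whenever $n\geq5$ and $d$ is odd or a prime power.
\end{MainTheorem}

\begin{Remark}
For $d=12$ the exceptional sequences are equivalent to $(7,5,4,4,4)$, $(7,5,3,3,6)$ and $(7,5,3,3,3,3)$. These give non-arithmetic lattices of Deligne and Mostow, so $\rho_{12}(\PB_n)$ is not arithmetic (see \cite[p.~86]{DM} and \cite[\S1.2]{MN}). Hence the bound $n\geq7$ is optimal, and none of the three families can be deleted from the statement.
\end{Remark}

When $n$ is large compared with $d$, no hypothesis on the exponents is left.

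\begin{MainTheorem}\label{th:large}
If $n>d$, then $\rho_d(\PB_n)$ is arithmetic. Moreover, if $n\geq\max\{5,\lfloor d/2\rfloor+2\}$, the following are equivalent, and they imply that $\rho_d(\PB_n)$ is arithmetic:
\begin{itemize}
\item[(i)] condition \eqref{Z} holds;
\item[(ii)] $\rho_d(\PB_n)$ is a non-cocompact lattice in $\Sp(\hX,\R)^T_d$;
\item[(iii)] no factor of \eqref{eq:product} is compact.
\end{itemize}
\end{MainTheorem}

The case $d=2$ of (Q1) is due to A'Campo \cite{AC}. Venkataramana \cite{V14a,V14b} proved arithmeticity when there are more than $2d$ finite branch points, all with exponents prime to $d$. The closest result to ours is \cite[Theorem~3]{MN}. There Menet and Nguyen assume that $n\geq5$, that the real rank is at least two, and that \eqref{Z} holds for a set $I$ with the following property: each of $I$ and $I^c$ either has two elements, or carries exponents that generate $\Z/d\Z$. They point to the three examples with $d=12$ to show that this property cannot simply be omitted. Theorem~\ref{th:main} shows that it can be omitted outside the three families through those examples.

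The property can fail for a fixed $d$ and arbitrarily large $n$, as it does for $d=9$ and $\kappa=(1,8,3,\dots,3)$. So the earlier criteria give no bound on $n$ that is valid for all exponents. For recent work on these representations in other directions, see \cite{Ne} (reduction modulo primes) and \cite{AH,CM} (mixed braid groups).

We do not settle (Q1) completely. Our proofs need \eqref{Z}, and for $n\geq5$ they leave one question open under that condition.
\begin{center}
(Q2)\qquad Is $\rho_d(\PB_n)$ arithmetic for the exceptional pairs with $d\geq20$?
\end{center}

\subsection{Outline}
In \S\ref{sec:model} we recall a linear model of the representation. In \S\ref{sec:horo} we attach a Heisenberg group to a zero-sum subset $I$. It is enough to find a lattice of this group in the monodromy. The braids that respect the splitting $I\sqcup I^c$ only give translations defined over two subfields of $\Q(e^{2\pi\ii/d})$, and the task is to enlarge these fields.

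The main case is $n=5$, treated in \S\ref{sec:five}. If the relevant subfield has infinitely many units, we find a group generated by three reflections whose normalizer contains units of three split tori. The results of \S\ref{sec:tori} show that this normalizer is arithmetic, and the normal subgroup theorem applies. If the subfield is imaginary quadratic, we use four explicit identities between powers of elements of finite order. In \S\ref{sec:proof} we deduce the general case by merging branch points.

\section{Properties of the representations}\label{sec:model}
Fix a primitive $d$-th root of unity $q$, and put $t_i=q^{k_i}$, $K=\Q(q)$ and $F=K\cap\R$. Then $t=(t_1,\dots,t_n)$ is a tuple of roots of unity different from $1$, with product $1$. Such a tuple determines $d$, and determines $\kappa$ up to a unit, so we may speak of exceptional tuples. For a set $S$ of indices, put $t_S=\prod_{i\in S}t_i$ and $K_S=\Q(t_i,\ i\in S)$.

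For $|z|=1$, $z\neq1$, let
$$c(z)=\frac1{1-z}-\frac12 .$$
Whenever the terms are defined, we have $c(\bar z)=-c(z)$, $c(z)c(-z)=\frac14$, and
\begin{equation}\label{eq:c}
c(z)+c(z')=\frac{1-zz'}{(1-z)(1-z')},\qquad c(zz')\big(c(z)+c(z')\big)=c(z)c(z')+\frac14 .
\end{equation}
Give $K^n$ the skew-Hermitian form, linear in the first variable, with
$$\la e_i,e_i\ra=c(t_i),\qquad \la e_i,e_j\ra=-\tfrac12=-\la e_j,e_i\ra\quad(i<j).$$
Let $V=V(t)$ be the span of the vectors $e_i-e_j$ modulo its radical. It has dimension $n-2$. Let $\Gamma=\Gamma(t)\subset\U(V)$ be the group generated by the maps
\begin{equation}\label{eq:rij}
r_{i,j}(x)=x-(1-t_i)(1-t_j)\la x,e_i-e_j\ra(e_i-e_j).
\end{equation}
If $t_it_j\neq1$, then $r_{i,j}$ is the complex reflection with root $e_i-e_j$ and eigenvalue $t_it_j$.

By \cite[Theorems 2.2 and 2.5]{MN}, $V\otimes_K\C$ is the $q$-eigenspace of $T^*$, the form is a multiple of the intersection form, and $\Gamma$ is the image of $\PB_n$. In the notation of that paper $g_i=e_i-e_{i+1}$, and the root $g^*_{i,j}$ equals $r_{i,i+1}\cdots r_{i,j-1}(e_i-e_j)$ up to a root of unity. For $q=e^{-2\pi\ii k/d}$ the signature is given by \cite[Theorem 2.1]{MN}:
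\begin{equation}\label{eq:sign}
r_q=\sum_{i=1}^n\Big\{\frac{kk_i}d\Big\}-1,\qquad s_q=n-2-r_q .
\end{equation}

Call a subgroup of $\U(V)$ {\em integral} if it preserves an $\Oc_K$-lattice of $V$, and {\em arithmetic} if it has finite index in the stabilizer of such a lattice. The group $\Gamma$ is integral, and it is arithmetic exactly when $\rho_d(\PB_n)$ is. Renumbering the branch points does not change $(V,\Gamma)$ up to isomorphism, and we shall do so freely.

We need the following standard facts; see \cite[\S3]{MN}, in particular Lemmas 3.3, 3.4, 3.9, Corollary 3.11 and Proposition 3.13 there.

\begin{Proposition}\label{prop:discs}
A disc containing exactly the points $b_i$, $i\in S$, where $0<|S|<n$, determines a subspace $V_S\subset V$ of dimension $|S|-1$. Nested discs give nested subspaces, and disjoint discs give orthogonal subspaces.
\begin{itemize}
\item[(a)] For the standard disc around an interval $S$, the space $V_S$ is spanned by the $e_i-e_j$ with $i,j\in S$. The image $\Gamma_S$ of the pure braids supported in the disc is generated by the corresponding $r_{i,j}$.
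\item[(b)] If $t_S=1$, the radical of $V_S$ is a line. If $t_S\neq1$, then $V_S$ is non-degenerate, and the Dehn twist about the boundary of the disc acts by $t_S$ on $V_S$ and trivially on $V_S^\perp$.
\item[(c)] Let disjoint discs define a partition $S_1,\dots,S_m$ of the indices, with $m\geq4$ and $t'_a:=t_{S_a}\neq1$ for all $a$. Then $V'=(\bigoplus_aV_{S_a})^\perp$ is obtained from $V(t')$ by extension of scalars, compatibly with the subspaces attached to discs. A finite index subgroup of $\Gamma(t')$, extended by the identity on $V'^\perp$, lies in $\Gamma$.
\end{itemize}
\end{Proposition}

For the last assertion, note that $\Gamma(t')$ is generated by twists about curves that avoid the discs, and such a twist acts on each $V_{S_a}$ by a $d$-th root of unity.

\section{Horospherical subgroups}\label{sec:horo}
\subsection{An arithmeticity criterion}\label{ss:crit}
In this subsection $V$ may be any non-degenerate skew-Hermitian space over $K$ of dimension at least $3$. Let $w\neq0$ be isotropic, $p=Kw$, and $W=w^\perp/p$. Let $U_p$ be the group of isometries that fix $w$ and act trivially on $W$. It acts simply transitively on the isotropic lines not orthogonal to $p$. Each $u\in U_p$ has a {\em translation part} $\xi\in W$, defined by
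$$u(x)=x+\la x,\xi\ra w\qquad(x\in w^\perp).$$
This gives a central extension $0\to F\to U_p\to W\to0$, whose commutator pairing is $\mathrm{Tr}_{K/F}\la\xi,\xi'\ra$ up to sign. If $\gamma\in\U(V)$ and $\gamma w=\lambda w$, then
\begin{equation}\label{eq:conj}
\gamma u\gamma^{-1}\ \text{ has translation part }\ \bar\lambda\,\gamma(\xi).
\end{equation}

Let $\Lambda\subset\U(V)$ be integral, and let $\uf_p$ be the Lie algebra of $U_p$. The $\Q$-span $\nf_p$ of $\log(\Lambda\cap U_p)$ is a Lie subalgebra over $\Q$, and $\Lambda$ contains the exponential of a $\Z$-lattice of $\nf_p$. Put $N_p=\exp\nf_p$. The translation parts of the elements of $N_p$ form a $\Q$-subspace $\Tc_w(\Lambda)\subset W$. It is spanned by the translation parts of $\Lambda\cap U_p$.

We use the following theorem of Raghunathan and Venkataramana \cite{Ra,V94}, in the form stated in \cite[\S2]{V14b}.

\begin{Theorem}\label{th:RV}
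Let $G$ be an absolutely almost simple isotropic group over a number field $F$, such that $G(F\otimes\R)$ has real rank at least $2$. Let $U^\pm$ be the unipotent radicals of two opposite proper parabolic $F$-subgroups. A subgroup of $G(\Oc_F)$ that contains finite index subgroups of $U^+(\Oc_F)$ and $U^-(\Oc_F)$ has finite index.
\end{Theorem}

\begin{Corollary}\label{cor:crit}
Assume that $\SU(V)(F\otimes\R)$ has real rank at least $2$, which is automatic if $F\neq\Q$. If $\Tc_w(\Lambda)=W$ and $\la\gamma w,w\ra\neq0$ for some $\gamma\in\Lambda$, then $\Lambda$ is arithmetic.
\end{Corollary}
\begin{proof}
The commutator pairing is onto $F$, so $\nf_p=\uf_p$. Thus $\Lambda\cap U_p$ has finite index in the integral points of $U_p$. Its conjugate by $\gamma$ has the same property in the opposite group $U_{\gamma p}$. Apply Theorem~\ref{th:RV} to $\SU(V)$. This suffices, because the determinant of an integral isometry is a root of unity.
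\end{proof}

\subsection{Translations coming from braids}
We return to $V=V(t)$. A {\em splitting} is a partition $\{1,\dots,n\}=I\sqcup J$ into non-empty {\em blocks} with $t_I=t_J=1$. Each block has at least two elements. We number the points so that $I=\{1,\dots,m\}$. The spaces $V_I$ and $V_J$ are orthogonal and have complementary dimensions. So they have the same radical $p=Kw=V_I\cap V_J$, and
$$w^\perp=V_I+V_J,\qquad W=W_I\oplus W_J,\qquad\text{where } W_I=V_I/p,\quad W_J=V_J/p .$$
The space $V$ is spanned by $w^\perp$ and $e_m-e_{m+1}$. Hence \eqref{eq:rij} gives
\begin{equation}\label{eq:move}
\la r_{m,m+1}w,w\ra\neq0 .
\end{equation}
We write $\Tc=\Tc_w(\Gamma)$. The next lemma is essentially contained in \cite{V14b} and \cite[\S7]{MN}.

\begin{Lemma}\label{lm:block}
Let $J$ be a block with $|J|\geq3$. If $\Tc$ is stable under multiplication by a subfield $E\subset K$ with $EK_J=K$, then $\Tc\supset W_J$.
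\end{Lemma}
\begin{proof}
The statement does not depend on the scaling of $w$. So we may assume that $w$ lies in the $K_J$-span $V_J^0$ of the vectors $e_j-e_k$, $j,k\in J$. Let $W_J^0$ be the image of $V_J^0$ in $W$. It is enough to prove that $\Tc_w(\Gamma_J)=W_J^0$. The inclusion $\subset$ holds because $\Gamma_J$ preserves $V_J^0$ and fixes $V_I$ pointwise.

For $j\in J$, choose a smaller disc around $J\setminus\{j\}$, and let $\tau_j\in\Gamma_J$ be its boundary twist. It fixes $w$, and it acts by $\bar t_j\neq1$ on the complement $V_{J\setminus\{j\}}$ of $p$ in $V_J$. By \eqref{eq:conj}, $\Tc_w(\Gamma_J)$ is therefore a $K_J$-subspace. For the first and the last element of $J$, with the standard discs, the two complements are different. So the two twists do not commute on $V_J$, and their commutator is an element of $U_p$ with non-zero translation part.

The form on $W_J$ is non-degenerate. Hence a non-zero vector of $\Tc_w(\Gamma_J)$ pairs non-trivially with some $g_j=e_j-e_{j+1}\in V_J$. Applying $r_{j,j+1}$ shows that the class of $g_j$ lies in $\Tc_w(\Gamma_J)$. Consecutive vectors $g_j$ are not orthogonal, so all of their classes do.
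\end{proof}

The case of real rank one is known (see \cite{Mo}). We recall an argument.

\begin{Lemma}\label{lm:rank1}
If $F=\Q$ and $\min\{r_q,s_q\}=1$, then $\Gamma$ is arithmetic.
\end{Lemma}
\begin{proof}
Let $Y$ be the quotient of the complex ball of dimension $n-3$ by a neat arithmetic subgroup of $\U(V)$. The period map sends a connected finite \'etale cover of the moduli space $M_{0,n}$ to $Y$. It is a local isomorphism \cite[\S3]{DM} and it is algebraic \cite{Bo}, so it is dominant. A dominant morphism of smooth connected complex varieties induces a map of fundamental groups whose image has finite index.
\end{proof}

Combining this with Corollary~\ref{cor:crit} and \eqref{eq:move}, we obtain

\begin{Corollary}\label{cor:TW}
If $n\geq5$ and $\Tc=W$ for some splitting, then $\Gamma$ is arithmetic.
\end{Corollary}

\section{Split tori in unitary groups}\label{sec:tori}
Let $V$ and $\Lambda$ be as in \S\ref{ss:crit}, and fix a subfield $E\subset F$ with $E\neq\Q$. Let $p,p'$ be non-orthogonal isotropic lines and $\lambda\in E^\times$. We denote by $h_{p,p'}(\lambda)$ the isometry that acts by $\lambda$ on $p$, by $\lambda^{-1}$ on $p'$, and trivially on $(p+p')^\perp$.

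\begin{Definition}
The lines $p,p'$ are {\em linked} (for $\Lambda$ and $E$) if $h_{p,p'}(\lambda)\in\Lambda$ for all $\lambda$ in a finite index subgroup of $\Oc_E^\times$.
\end{Definition}

This relation is symmetric. Producing unipotent elements as commutators with units of a torus, as we do next, is an idea from the proofs of Theorem~\ref{th:RV}; see \cite{Va,V94,V22}.

\begin{Lemma}\label{lm:linked}
Let $p,p'$ be linked, and write $h=h_{p,p'}$.
\begin{itemize}
\item[(a)] The spaces $\nf_p$ and $\Tc_w(\Lambda)$ are $E$-subspaces, and $h(E^\times)$ normalizes $N_p$.
\item[(b)] For $u\in U_p$, the lines $p$ and $up'$ are linked if and only if $u\in N_p$.
\end{itemize}
\end{Lemma}
\begin{proof}
We have $\uf_p=\uf^1\oplus\uf^2$, where $h(\lambda)$ acts on $\uf^j$ by $\lambda^j$ and $\uf^2$ is central. Let $\mathcal E\subset\Oc_E^\times$ be a subgroup of finite index with $h(\mathcal E)\subset\Lambda$. Then $\nf_p$ is stable under the $\Q$-subalgebra of $E\times E$ generated by the pairs $(\lambda,\lambda^2)$, $\lambda\in\mathcal E$.

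Since $E$ is totally real, Dirichlet's unit theorem shows that no finite index subgroup of $\Oc_E^\times$ lies in a proper subfield. So this subalgebra maps onto both factors. It is thus either $E\times E$ or the graph of an automorphism of $E$. An automorphism has finite order, so it cannot square a unit of infinite order. Hence the subalgebra is $E\times E$, and $\nf_p$ is the sum of an $E$-subspace of $\uf^1$ and an $E$-subspace of $\uf^2$. This proves (a).

Write $u=\exp(X_1+X_2)$ with $X_j\in\uf^j$. The bracket is $F$-bilinear, so $[X_1,\lambda X_1]=0$ and
\begin{equation}\label{eq:two:tori}
h_{p,up'}(\lambda)\,h(\lambda)^{-1}=u\,h(\lambda)u^{-1}h(\lambda)^{-1}=\exp\big((1-\lambda)X_1+(1-\lambda^2)X_2\big).
\end{equation}
If $u\in N_p$, then $EX_1+EX_2\subset\nf_p$. So \eqref{eq:two:tori} lies in $\Lambda$ for all units $\lambda$ congruent to $1$ modulo a suitable integer, and $p,up'$ are linked. Conversely, if \eqref{eq:two:tori} lies in $\Lambda$ for one $\lambda\neq\pm1$, then $X_1,X_2\in\nf_p$.
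\end{proof}

Three linked lines allow us to pass from units to all of $E^\times$.

\begin{Proposition}\label{prop:triangle}
Let $p_1,p_2,p_3$ be pairwise linked, and let $\Gc$ be the group generated by the three groups $h_{p_i,p_j}(E^\times)$. For $\{i,j,k\}=\{1,2,3\}$:
\begin{itemize}
\item[(a)] $\Gc\cap U_{p_i}\subset N_{p_i}$;
\item[(b)] the element of $U_{p_i}$ that takes $p_j$ to $p_k$ belongs to $\Gc$.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) Let $p,p',p''$ be any pairwise linked lines, and let $a\in h_{p,p'}(E^\times)$. By Lemma~\ref{lm:linked}, $p''=up'$ with $u\in N_p$, and $aua^{-1}\in N_p$. Hence $ap''=aua^{-1}p'$ is linked to $p$. By symmetry it is linked to $p'$. So the image of the triple under $a$ is pairwise linked.

It follows by induction on word length that $gp_1,gp_2,gp_3$ are pairwise linked for every $g\in\Gc$, because $g\,h_{p_i,p_j}(\lambda)=h_{gp_i,gp_j}(\lambda)\,g$. If $g\in\Gc\cap U_{p_i}$, then $p_i$ and $gp_j$ are linked, so $g\in N_{p_i}$ by Lemma~\ref{lm:linked}(b).

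(b) Write this element as $\exp(X_1+X_2)$, using the grading defined by $p_j$. The pairs $(\alpha,\beta)\in\Q^2$ with $\exp(\alpha X_1+\beta X_2)\in\Gc$ form a subgroup. For $\lambda\in\Q^\times$ it is stable under $(\alpha,\beta)\mapsto(\lambda\alpha,\lambda^2\beta)$, and it contains $(1-\lambda,1-\lambda^2)$ by \eqref{eq:two:tori}. Taking $\lambda=-1$, we find that it contains $\Q\times\{0\}$. Taking $\lambda=2$, we find that it contains $(0,3)$, hence $(0,\frac13)$. So it contains $(1,1)$.
\end{proof}

\section{Arithmeticity for five branch points}\label{sec:five}
In this section we prove

\begin{Theorem}\label{th:five}
Let $t=(\bar s,s,y_1,y_2,y_3)$, so that $y_1y_2y_3=1$. If $t$ is not exceptional, then $\Gamma$ is arithmetic.
\end{Theorem}

We index the entries by $-1,0,1,2,3$ and use the splitting $I=\{-1,0\}$, $J=\{1,2,3\}$. Put $L=K_J$. This field is not real, and $K=L(s)$. The vectors $f_j=e_j-e_0$, $j\in J$, form a basis of $V$, with
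\begin{equation}\label{eq:f}
\la f_j,f_k\ra=c(s)+\la e_j,e_k\ra .
\end{equation}
We write $r=r_{0,1}$.

\subsection{The case $[L:\Q]>2$}
\begin{Proposition}\label{prop:big}
If $[L:\Q]>2$, then $\Gamma$ is arithmetic.
\end{Proposition}
\begin{proof}
Extend the notation to all $k\in\Z$ by $y_{k+3}=y_k$ and $f_{k+3}=\bar sf_k$. Put $a_k=f_k-f_{k+1}$, so that $a_{k+3}=\bar sa_k$. From \eqref{eq:f} we get
\begin{equation}\label{eq:a}
\la a_k,a_k\ra=c(y_k)+c(y_{k+1})\neq0,\qquad \la a_{k-1},a_k\ra=-\frac1{1-y_k}.
\end{equation}
Let $R_k=R_{k+3}$ be the reflection with root $a_k$ and eigenvalue $y_ky_{k+1}=\bar y_{k-1}$. We have $rf_1=sy_1f_1$ and $rf_3=f_3-(1-y_1)f_1$, so $ra_3=f_3-f_1$. Therefore $R_1=r_{1,2}$, $R_2=r_{2,3}$ and $R_3=r^{-1}r_{1,3}r$. We shall prove that the subgroup $\Delta\subset\Gamma$ generated by $R_1,R_2,R_3$ is arithmetic.

By \eqref{eq:a}, the vector
$$w_k=(1-\bar y_{k-1})a_{k-1}+(1-y_{k+1})a_k$$
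is orthogonal to $a_{k-1}$ and $a_k$, hence isotropic. Also $\la a_{k+1},w_k\ra=1-\bar s$. Since $a_{k-2}=sa_{k+1}$, this gives
\begin{equation}\label{eq:ww}
\la w_{k+1},w_k\ra\in(1-\bar s)L^\times,\qquad \la w_{k-1},w_k\ra\in s(1-\bar s)L^\times .
\end{equation}
So the $p_k=Kw_k=p_{k+3}$ are three pairwise non-orthogonal isotropic lines, and $a_k$ spans $(p_k+p_{k+1})^\perp$.

Let $\Lambda$ be the normalizer of $\Delta$ in the stabilizer of a $\Gamma$-invariant lattice. Let $E=L\cap\R$, which is not $\Q$.

\begin{Claim}
The lines $p_1,p_2,p_3$ are pairwise linked for $\Lambda$ and $E$.
\end{Claim}
\begin{proof}
The group $C_k$ generated by $R_{k-1}$ and $R_k$ fixes $w_k$ and preserves $La_{k-1}+La_k$. Its generators act on the line $w_k^\perp/p_k$ by $\bar y_{k+1}$ and $\bar y_{k-1}$, and these roots of unity generate the ring $\Oc_L$. The commutator of the generators lies in $U_{p_k}$. It acts non-trivially on $w_k^\perp$, since the two roots are neither proportional nor orthogonal. By \eqref{eq:conj}, the translation parts of $C_k\cap U_{p_k}$ thus form a non-zero $\Oc_L$-submodule of the image of $La_k$. So there is an integer $M\geq1$ such that, for $j\in\{k-1,k\}$,
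\begin{equation}\label{eq:orbit}
a_j+M\Oc_Lw_k\subset C_k\,a_j .
\end{equation}

Now let $h=h_{p_k,p_{k+1}}(\lambda)$ with $\lambda\in\Oc_E^\times$. Then $ha_k=a_k$, and
$$ha_{k-1}=a_{k-1}+\frac{\lambda-1}{1-\bar y_{k-1}}\,w_k,\qquad ha_{k+1}=a_{k+1}+\frac{\lambda^{-1}-1}{1-y_{k+2}}\,w_{k+1}.$$
Suppose that $\lambda$ is congruent to $1$ modulo a sufficiently divisible integer. Then $h$ preserves the lattice. By \eqref{eq:orbit}, $ha_j\in\Delta a_j$ for $j=k-1,k,k+1$, so $hR_jh^{-1}\in\Delta$. The same holds for $h^{-1}$. Hence $h\in\Lambda$.
\end{proof}

\begin{Claim}
We have $\Tc_{w_k}(\Lambda)=w_k^\perp/p_k$.
\end{Claim}
\begin{proof}
Let $\Gc$ be the group of Proposition~\ref{prop:triangle}. Let $\Theta_k\subset K$ be the $L$-span of the numbers $\theta$ such that $ua_k=a_k+\theta w_k$ for some $u\in\Gc\cap U_{p_k}$. Since $a_{k-1}\in L^\times a_k+Lw_k$, using $a_{k-1}$ in place of $a_k$ gives the same space.

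Let $u_k\in U_{p_k}$ take $p_{k-1}$ to $p_{k+1}$. By Proposition~\ref{prop:triangle}(b), $u_k\in\Gc$. The vector $u_ka_{k-1}$ is orthogonal to $p_k+p_{k+1}$ and congruent to $a_{k-1}$ modulo $p_k$. Moreover $\la u_kw_{k-1},w_k\ra=\la w_{k-1},w_k\ra$. With \eqref{eq:ww}, these facts give
$$u_ka_{k-1}\in L^\times a_k,\qquad u_kw_{k-1}\in sL^\times w_{k+1}.$$
The first relation shows that $u_ka_{k-1}-a_{k-1}\in L^\times w_k$, so $1\in\Theta_k$.

Suppose that $u\in\Gc\cap U_{p_{k-1}}$ and $ua_{k-1}=a_{k-1}+\theta w_{k-1}$. Then $u'=u_kuu_k^{-1}$ lies in $\Gc\cap U_{p_{k+1}}$, and $u'a_k\in a_k+s\theta L^\times w_{k+1}$. Thus $s\Theta_{k-1}\subset\Theta_{k+1}$ for all $k$. So every $\Theta_k$ contains all the powers of $s$, and $\Theta_k=K$.

By Proposition~\ref{prop:triangle}(a), $\Tc_{w_k}(\Lambda)$ contains the translation parts of $\Gc\cap U_{p_k}$. We have just shown that these span $w_k^\perp/p_k$ over $L$. Finally, $\Tc_{w_k}(\Lambda)$ is an $L$-subspace, since it is stable under $C_k$.
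\end{proof}

Since $\la R_{k+1}w_k,w_k\ra\neq0$ and $F\neq\Q$, Corollary~\ref{cor:crit} shows that $\Lambda$ is arithmetic. So $\Lambda\cap\SU(V)$ is an irreducible lattice in $\SU(2,1)^{[F:\Q]}$, which has real rank at least $2$. By Margulis' normal subgroup theorem \cite[Chapter IV]{Ma}, every infinite normal subgroup of such a lattice has finite index. This applies to $\Delta\cap\SU(V)$, which contains non-trivial unipotent elements.
\end{proof}

\subsection{The case $[L:\Q]=2$}
For a root of unity $z$, we write $\mu(z)$ for the group it generates.

\begin{Proposition}\label{prop:small}
Assume that $[L:\Q]=2$ and $s\notin L$. Let $y$ be one of $y_1,y_2,y_3$. Then $\Gamma$ is arithmetic in each of the following cases:
\begin{itemize}
\item[(1)] $y\neq-1$ and $-y\in\mu(sy)\cap\mu(\bar sy)$;
\item[(2)] $s$ and $y$ have odd order;
\item[(3)] $y$ has order $6$ and $y\in\mu(sy)$;
\item[(4)] $y$ has order $6$ and $-s$ has odd order.
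\end{itemize}
\end{Proposition}
\begin{proof}
We may assume that $y=y_1$. Put
$$w=(1-s)(e_{-1}-e_0),\qquad f=e_1-e_0,\qquad f'=e_1-e_{-1}=f-\frac w{1-s},\qquad H=Kw+Kf .$$
Then $w$ spans $V_I$, and $\la w,f\ra=\la w,f'\ra=1$. The numbers
$$\nu=\la f,f\ra=c(y)+c(s)=\frac{1-sy}{(1-s)(1-y)},\qquad \nu'=\la f',f'\ra=c(y)-c(s)=\frac{y-s}{(1-s)(1-y)}$$
are non-zero. The element $\tau=r_{-1,0}$ is the transvection $x\mapsto x-\la x,w\ra w$, and $\tau f=f+w$.

In each case we construct $\gamma\in\Gamma$ that fixes $H^\perp$ pointwise and satisfies
\begin{equation}\label{eq:goal}
\gamma w=\lambda w,\qquad L(\lambda)=K .
\end{equation}
This is enough. Indeed, $\gamma$ acts trivially on $W$, so $\Tc$ is stable under $\Q(\bar\lambda)$ by \eqref{eq:conj}. Lemma~\ref{lm:block} then gives $\Tc=W_J=W$, and Corollary~\ref{cor:TW} applies.

For a root of unity $z\neq1$ in $K$, let $A(z)$ and $B(z)$ be the reflections with eigenvalue $z$ and with roots $f$ and $f'$ respectively. They fix $H^\perp$ pointwise, as does $\tau$. If $z\in\mu(sy)$, then $A(z)$ is a power of $r_{0,1}$. If $z\in\mu(\bar sy)$, then $B(z)$ is a power of $r_{-1,1}$. A direct computation gives
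\begin{align*}
A(z)w&=\frac{z-1}{\nu}\Big(f-\big(\tfrac\nu2+\alpha(z)\big)w\Big),&\alpha(z)&=c(z)\nu,\\
B(z)w&=\frac{z-1}{\nu'}\Big(f-\big(\tfrac\nu2+\beta(z)\big)w\Big),&\beta(z)&=\tfrac12+c(z)\nu'.
\end{align*}

{\em Case} (1). We have $\alpha(-y)=\frac14+c(-y)c(s)=\beta(-\bar y)$. So $\gamma=B(-\bar y)^{-1}A(-y)$ multiplies $w$ by
$$\lambda=y\,\frac{c(y)-c(s)}{c(y)+c(s)}.$$
Since $c(y)\neq0$, the field $L(\lambda)$ contains $c(s)$, hence $s$.

{\em Case} (2). Write $s=\sigma^2$ and $y=\eta^2$ with $\sigma,\eta$ of odd order. Then $\eta\in L$, $\sigma\eta\in\mu(sy)$ and $\sigma\bar\eta\in\mu(\bar sy)$. We have
$$\alpha(\sigma\eta)=\frac{(1+\sigma\eta)^2}{2(1-s)(1-y)}=\frac12+\frac{(\sigma+\eta)^2}{2(1-s)(1-y)}=\beta(\sigma\bar\eta).$$
So $\gamma=B(\sigma\bar\eta)^{-1}A(\sigma\eta)$ multiplies $w$ by $\lambda=\eta(\sigma+\eta)/(1+\sigma\eta)$. Since $\eta^2\neq1$, the field $L(\lambda)$ contains $\sigma$.

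{\em Case} (3). By \eqref{eq:c}, $\alpha(y)-\alpha(sy)=c(y)^2-\frac14=-1$. So $\gamma=A(sy)^{-1}\tau^{-1}A(y)$ multiplies $w$ by $\lambda=(1-y)/(1-sy)$, and $L(\lambda)$ contains $s$.

{\em Case} (4). Let $2k+1$ be the order of $-s$, so that $s^{2k+1}=-1$. Put $b=(1-s)(1-y)$ and $w'=rw=w-bf$. Then $\la w',w\ra=b$. Since $|1-y|=1$, we have $b\bar b=2-s-\bar s$. The element $P=\tau\,r\tau r^{-1}$ satisfies
$$Pw=(s+\bar s-1)w+\bar bw',\qquad Pw'=w'-bw .$$
On $H$ it has determinant $1$ and trace $s+\bar s$. With $[j]=(s^j-\bar s^j)/(s-\bar s)$, the Cayley--Hamilton theorem gives $P^k=[k]P-[k-1]$ on $H$. Hence
$$P^kw=\big([k+1]-[k]\big)w+[k]\,\bar b\,w' .$$
The relation $s^{2k+1}=-1$ gives $[k+1]=[k]=s^{k+1}/(s-1)$. So $\gamma=r^{-1}P^k$ multiplies $w$ by $\lambda=[k]\bar b=s^k(1-\bar y)$. Since $s^{2k}=-\bar s$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:five}}
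\begin{proof}
If $s\in L$, apply Lemma~\ref{lm:block} with $E=\Q$ and Corollary~\ref{cor:TW}. By Proposition~\ref{prop:big}, we may therefore assume that $[L:\Q]=2$ and $s\notin L$. Let $m$ be the order of $s$, and $\omega=e^{2\pi\ii/3}$. Up to order and complex conjugation, there are three possibilities.

{\em Some $y=y_j$ has order $6$.} If $m\equiv2\pmod4$, case (4) of Proposition~\ref{prop:small} applies. Otherwise $sy$ and $\bar sy$ both have even order. Their product has order $3$, so one of them has order divisible by $6$. Case (3) then applies, after exchanging $s$ and $\bar s$ if necessary.

{\em $(y_1,y_2,y_3)=(\ii,\ii,-1)$.} If $m\not\equiv4\pmod8$, the orders of $\ii s$ and $\ii\bar s$ are divisible by $4$, and case (1) applies. Otherwise $d=m\geq12$, and $t$ is exceptional of type (b).

{\em $(y_1,y_2,y_3)=(\omega,\omega,\omega)$.} If $m$ is odd, case (2) applies. If $m$ is even and either $3\nmid m$ or $9\mid m$, the orders of $\omega s$ and $\omega\bar s$ are divisible by $6$, and case (1) applies. Otherwise $d=m\geq12$ and $m\equiv\pm6\pmod{18}$, so $t$ is exceptional of type (a).
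\end{proof}

\section{Proof of arithmeticity}\label{sec:proof}
\subsection{Reduction to five branch points}
Let $n\geq5$, and let $I\sqcup J$ be a splitting with $|J|\geq3$. We first show that it is enough to control one block.

\begin{Lemma}\label{lm:one:block}
Assume that $|I|=2$ or $K_I\neq\Q$. If $\Tc\supset W_J$, then $\Gamma$ is arithmetic.
\end{Lemma}
\begin{proof}
By Corollary~\ref{cor:TW}, we only need $\Tc\supset W_I$. If $|I|=2$, then $W_I=0$. Otherwise $FK_I=K$, and by Lemma~\ref{lm:block} it suffices to show that $\Tc$ is stable under $F$. We may assume that $F\neq\Q$.

Let $I=\{1,\dots,m\}$ and $V''=V_{\{m,\dots,n\}}$. This space is non-degenerate of dimension $|J|\geq3$. We have $w^\perp\cap V''=V_J$ and $V''^\perp\subset V_I$. Let $\Lambda$ be the subgroup of $\Gamma$ that fixes $V''^\perp$ pointwise. It contains $r_{m,m+1}$, and every element of $\Gamma\cap U_p$ with translation part in $W_J$. By \eqref{eq:move} and Corollary~\ref{cor:crit}, $\Lambda$ is arithmetic in $\U(V'')$. Hence $p$ and $r_{m,m+1}p$ are linked for $\Gamma$ and $F$. We conclude by Lemma~\ref{lm:linked}(a).
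\end{proof}

\begin{Lemma}\label{lm:merge}
Let $j,k\in J$ be distinct, with $t_jt_k\neq1$. Assume that for every $i\in I$ the tuple
$$t^{(i)}=(\bar t_i,\,t_i,\,t_j,\,t_k,\,\bar t_j\bar t_k)$$
is not exceptional. Then $\Tc\supset W_J$.
\end{Lemma}
\begin{proof}
The field $L=\Q(t_j,t_k)$ is not real. Fix $i\in I$ and put $F_i=L(t_i)\cap\R$, so that $F_iL=L(t_i)$. We claim that $\Tc$ is stable under $F_i$. We may assume that $F_i\neq\Q$.

The tuple $t^{(i)}$ comes from the partition $I\setminus\{i\}$, $\{i\}$, $\{j\}$, $\{k\}$, $J\setminus\{j,k\}$ as in Proposition~\ref{prop:discs}(c). The isotropic line of its splitting is carried into $V_I\cap V_J=p$. The group $\Gamma(t^{(i)})$ is arithmetic by Theorem~\ref{th:five}. A finite index subgroup of it, extended by the identity, lies in $\Gamma$. So $p$ is linked, for $\Gamma$ and $F_i$, to any other isotropic line coming from $V(t^{(i)})$. The claim follows from Lemma~\ref{lm:linked}(a).

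Thus $\Tc$ is stable under the compositum $E$ of the fields $F_i$. The field $EK_J$ contains every entry of $t$, so Lemma~\ref{lm:block} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}
Suppose first that two entries of $t$ equal $-1$, and take them as the block $I$. Then $K_J=K$, and we conclude by Lemma~\ref{lm:block} with $E=\Q$ and Lemma~\ref{lm:one:block}.

We may now assume that every block of every splitting contains a non-real entry. By Lemmas~\ref{lm:one:block} and~\ref{lm:merge}, it is enough to find a splitting with $|J|\geq3$, and $j,k\in J$ with $t_jt_k\neq1$, such that no $t^{(i)}$ is exceptional.

We use the following observation. If $|J|\geq3$ and $y$ is a non-real entry of $J$, there are distinct $j,k\in J$ with $t_j\in\{y,\bar y\}$ and $t_jt_k\neq1$. Indeed, either one of the other entries of $J$ differs from $\bar y$, or two of them equal $\bar y$.

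{\em Case 1: some splitting has a block $J$ with $|J|\geq3$ and $[K_J:\Q]>2$.} We can choose $j,k$ so that $t_jt_k\neq1$ and $[\Q(t_j,t_k):\Q]>2$. If an entry of $J$ has degree greater than $2$, this follows from the observation. Otherwise $J$ has an entry of order $4$ and an entry of order $3$ or $6$, and we take these. In an exceptional $5$-tuple only one pair of entries has product $1$, and the other three entries generate a quadratic field. So no $t^{(i)}$ is exceptional.

{\em Case 2: there is no such block.} Since $n\geq5$, condition \eqref{Z} gives a splitting with $|J|\geq3$. The field $K_J$ is then quadratic. If $K_I$ is also quadratic, choose $j,k$ by the observation. All entries of $t^{(i)}$ have order at most $6$, so $t^{(i)}$ is not exceptional.

There remains the case $[K_I:\Q]>2$. Then $|I|=2$, with entries $\bar s,s$. No non-empty proper subset $J'\subset J$ has $t_{J'}=1$, for otherwise the block $I\cup J'$ would fall under Case 1. In particular $t_jt_k\neq1$ for all distinct $j,k\in J$.

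If $J$ has an entry of order $6$, take it as $t_j$; an exceptional tuple has no entry of order $6$. Otherwise the entries of $J$ lie in $\{\omega,\bar\omega,-1\}$ or in $\{\ii,-\ii,-1\}$. Since no proper subproduct equals $1$, they are, up to order and conjugation,
$$(\omega,\omega,\omega),\qquad(\ii,\ii,-1)\qquad\text{or}\qquad(\ii,\ii,\ii,\ii).$$
In the first two cases $t^{(i)}$ is a permutation of $t$, which is not exceptional. In the third it is a permutation of $(\bar s,s,\ii,\ii,-1)$. This tuple is exceptional only if $t$ is exceptional of type (c), which is excluded.

The last assertion of the theorem holds because exceptional pairs have $n\leq6$, with $d$ even and not a prime power.
\end{proof}

\subsection{Proof of Theorem~\ref{th:large}}
\begin{proof}
Assume that $n\geq\max\{5,\lfloor d/2\rfloor+2\}$. The pair $(d,\kappa)$ is not exceptional, since $d\geq12$ would force $n\geq8$. If (i) holds, $\Gamma$ is arithmetic by Theorem~\ref{th:main}. It is not cocompact because $V$ is isotropic, so (ii) holds.

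If a factor of \eqref{eq:product} is compact, then $V$ is anisotropic. So $\Sp(\hX,\Z)^T_d$ is cocompact, and so is every lattice contained in it. Thus (ii) implies (iii).

If (i) fails, $\kappa$ is a minimal zero-sum sequence in $\Z/d\Z$ of length at least $\lfloor d/2\rfloor+2$. By a theorem of Savchev--Chen \cite{SC} and Yuan \cite{Yu}, such a sequence has index one: there is a unit $k$ modulo $d$ with $\sum_i\{kk_i/d\}=1$. By \eqref{eq:sign}, the corresponding factor is compact. Thus (iii) implies (i).

Finally, let $n>d$. Two of the $n$ sums $k_1+\dots+k_j$, $0\leq j<n$, agree modulo $d$, so \eqref{Z} holds. If $n\geq5$, the first part of the proof applies. Otherwise $d=3$ and $\kappa$ is a permutation of $(1,1,2,2)$, and Lemma~\ref{lm:rank1} applies.
\end{proof}

\end{document}
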